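\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,hyperref,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\rd}{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bernstein theorem in all dimensions]{Gradient estimate and Bernstein theorem for anisotropic minimal graphs in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gradient estimate of Harnack type for the anisotropic minimal surface equation in $n\ge3$ variables: one-sided bounds for $n-3$ partial derivatives control the whole gradient linearly. The estimate holds for every smooth uniformly elliptic integrand, both in the interior and at a free boundary. As a consequence, an anisotropic minimal graph over $\R^n$, or over $\R^n_+$ with free boundary, is flat as soon as $n-3$ (tangential) partial derivatives are bounded, or grow slowly, on one side. The number $n-3$ is optimal. The case $n=3$ gives the Bernstein theorems of Simon and of Wang--Wei--Xia--Zhang. We also prove a half-space theorem for minimizers with free boundary.

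\medskip
\noindent{\bf MSC 2020:} 53A10, 35J93, 49Q20.\\
{\bf Keywords:} Anisotropic minimal graph, free boundary, gradient estimate, Bernstein theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a smooth uniformly elliptic integrand on $\R^{n+1}$: it is positively one-homogeneous, and away from the origin it is positive and smooth with $\bar D^2F^2>0$. We do not assume that $F$ is even. Put $f(p)\coloneqq F(-p,1)$ for $p\in\R^n$. Let $\Om$ be either $\R^n$ or $\R^n_+=\{x_1>0\}$. We study the \emph{anisotropic minimal surface equation} with its \emph{free boundary condition},
\begin{equation}\label{eq:AMSE}
\begin{cases}
\Div(Df(Du))=0&\text{in }\Om,\\
\langle Df(Du),e_1\rangle=0&\text{on }\p\Om.
\end{cases}
\end{equation}
The second line is void if $\Om=\R^n$. We write $M$ for the graph of $u$, and $W\coloneqq\sqrt{1+|Du|^2}$. Set $H\coloneqq\Om\times\R$. A vector is \emph{admissible} if the corresponding translation preserves $H$. Thus every vector is admissible if $\Om=\R^n$, and the admissible vectors are those orthogonal to $e_1$ if $\Om=\R^n_+$.

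Solutions of \eqref{eq:AMSE} on $\R^n$ are affine for $n=2$ by Jenkins \cite{Jenkins} and for $n=3$ by Simon \cite{Simon77}. Wang--Wei--Xia--Zhang \cite{WWXZb} recently obtained the same conclusion on $\R^3_+$. For $n\ge4$ the examples of Mooney--Yang \cite{MY} show that some hypothesis on $u$ is needed, and the question becomes how weak it can be.

For the area integrand there are two classical answers. The first restricts the growth of the whole gradient: Ecker--Huisken \cite{EH}, improving on Moser \cite{Moser}, showed that $|Du|=o(|x|+|u|)$ forces flatness. The second restricts only some derivatives. Bombieri--Giusti \cite{BG} showed that it is enough to bound $n-1$ of them, and Farina \cite{Farina} reached the optimal statement, in which $n-7$ of them are bounded on one side. See \cite{CFL} for a nonlocal analogue.

For general $F$, the known results restrict the whole gradient or the height. Yang \cite{YangGap} proved that $|Du|=o(|x|^\alpha)$ forces flatness on $\R^n$, for some $\alpha(n,F)>0$. For one-sided bounds on the height we refer to \cite{DMYZ,WWXZa}. The proofs of the second kind use tangent cones or the Harnack inequality of \cite{BG}. Both come from the monotonicity formula, which a general integrand does not have \cite{Allard}.

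Our main result gives the second kind of answer for every $F$, in the stronger form of a local estimate. Here $t_-=\max\{-t,0\}$, and a maximum over the empty set is $0$.

\begin{theorem}\label{thm:gradient}
For $n\ge3$ and $\delta\in(0,1]$ there is $K=K(n,F,\delta)>1$ with the following property. Let $v_1,\dots,v_{n-3}\in\R^n$ be admissible unit vectors with $|v_1\wedge\dots\wedge v_{n-3}|\ge\delta$. Let $u\in C^2(\overline\Om\cap B^n_{KR})$ solve \eqref{eq:AMSE} in $B^n_{KR}$, with $M\cap B_R\ne\emptyset$. Then
\begin{equation}\label{eq:gradient}
\sup_{M\cap B_R}W\le K\Big(\inf_{M\cap B_R}W+\max_{i}\sup_{M\cap B_{KR}}\big(D_{v_i}u+K^{-1}|Du|\big)_-\Big).
\end{equation}
\end{theorem}

Nothing is assumed about the height of $u$ or about the remaining three derivatives. For $n=3$ the last term is absent, and \eqref{eq:gradient} is a Harnack inequality for $W$ up to the free boundary. Interior inequalities of this kind in two variables can be found in \cite{SimonPac}. In general, \eqref{eq:gradient} says that a power growth condition which forces flatness when imposed on $|Du|$ still does so when imposed on one side of $n-3$ derivatives. This leads to a Bernstein theorem in all dimensions.

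\begin{theorem}\label{thm:Bernstein}
For $n\ge3$ there is $\alpha=\alpha(n,F)>0$ with the following property. Let $u\in C^2(\overline\Om)$ solve \eqref{eq:AMSE}. If
\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}\,R^{-\alpha}\max_i\sup_{M\cap B_R}(D_{v_i}u)_-=0
\end{equation}
for some linearly independent admissible vectors $v_1,\dots,v_{n-3}\in\R^n$, then $u$ is affine. In particular, $u$ is affine if $n-3$ of its partial derivatives in admissible directions are each bounded on one side.

For every $n\ge4$ and both choices of $\Om$, there are an integrand $F$ and a non-affine solution with $n-4$ such derivatives identically zero.
\end{theorem}

Theorem \ref{thm:Bernstein} contains the Bernstein theorems of \cite{Simon77,WWXZb} and the growth gap of \cite{YangGap}, and it extends the latter to the free boundary problem. To our knowledge, for $n\ge4$ it is new also on $\R^n$.

The number $3$ enters only as a dimension in which minimizers are known to be smooth, so it improves for special integrands. For the area we obtain a common generalization of the theorems of Ecker--Huisken and Farina.

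\begin{corollary}\label{cor:isotropic}
\
\begin{enumerate}
\item Let $n\ge8$ and let $u$ solve the minimal surface equation on $\R^n$. If $(D_{v_i}u)_-=o(|x|+|u|)$ at infinity for $n-7$ linearly independent vectors $v_i$, then $u$ is affine.
\item Let $n\ge6$ and $\theta\in(0,\pi)$. A minimal graph over $\R^n_+$ with constant contact angle $\theta$ is flat if \eqref{eq:growth} holds, with $\alpha=\alpha(n,\theta)$, for $n-5$ linearly independent vectors tangent to $\p\R^n_+$.
\end{enumerate}
\end{corollary}

For $n\le5$ capillary minimal graphs are flat without further assumptions, by \cite{ELZ,WZ}. Whether this remains true for $n=6,7$ and every $\theta$ is not settled here: we need one and two one-sided bounds, respectively. We also note that $K$ and $\alpha$ come from compactness arguments and are not explicit.

\subsection{Idea of the proof}

Suppose that \eqref{eq:gradient} fails along a sequence of graphs. The limit is a minimizer, but it need not be a cone, and its regular set is not known to be connected. We therefore work with one connected component at a time. A mean value inequality shows that the largest values of $W$ cannot be confined to a neighborhood of the singular set, so they are seen on some component. That component is monotone in $n-2$ directions. A dimension reduction, which uses the decay of positive Jacobi fields in place of cones, shows that it is flat. Finally, one flat component forces the whole limit to be flat, and then the classical Harnack inequality gives a contradiction.

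The use of the mean value inequality together with a flat component is due to Yang \cite{YangGap}, and Section \ref{sec:Jacobi} adapts his argument to singular minimizers with free boundary. The alternative between graphs and cylinders goes back to De Giorgi and Simon, see \cite{Simon77}. The function $\langle\nu,v\rangle/F(\nu)$ and its boundary condition are taken from \cite{WWXZb}.

The free boundary causes a difficulty in the last step. A component facing a flat one has the opposite orientation, so for non-even $F$ the flat one has the wrong contact angle to serve as a barrier. We overcome this in Theorem \ref{thm:half-space}, a half-space theorem in which the bounding hyperplane may meet $\p H$ at any angle.

\medskip
\noindent{\em Organization of the paper.} Section \ref{sec:prelim} collects facts on minimizers. Section \ref{sec:half-space} contains the half-space theorem, and Section \ref{sec:Jacobi} the decay estimate and the dimension reduction. The results above are proved in Section \ref{sec:proof}.

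\section{Preliminaries}\label{sec:prelim}

The symbols $D$ and $\bar D$ stand for the gradients on $\R^n$ and $\R^{n+1}$. Open balls in these spaces are written $B^n_r(x)$ and $B_r(X)$, and the center is omitted when it is the origin. The volume of $B^n_1$ is $\omega_n$. Inclusions between sets of finite perimeter are meant up to null sets. In this section $n\ge2$.

\subsection{\texorpdfstring{$F$}{F}-minimizers}

For a set $E\subset H$ of locally finite perimeter with outer normal $\nu$, put
\[
P_F(E;A)\coloneqq\int_{A\cap H\cap\p^*E}F(\nu)\rd\cH^n.
\]
We call $E$ a \emph{minimizer in $B_R$} if $P_F(E;B_r)\le P_F(E';B_r)$ whenever $r<R$, $E'\subset H$ and $E\triangle E'\subset\subset B_r$. Put $\cS(E)\coloneqq\overline{H\cap\p^*E}$. An \emph{entire minimizer} is a minimizer in every ball with $\cS(E)\ne\emptyset$. It is \emph{flat} if it is the intersection of $H$ with a half-space, or equivalently if $\nu$ is constant. If $E$ is a minimizer for $F$, then $H\setminus E$ is one for $F^-(\xi)\coloneqq F(-\xi)$. The subgraph of a solution of \eqref{eq:AMSE} in $B^n_R$ is a minimizer in $B_R$, since it is calibrated by $\bar DF(-Du,1)$.

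Let $\cR(E)$ be the set of points near which $\cS(E)$ is a smooth hypersurface. At points of $\p H$ we require it to have boundary in $\p H$ and to be transversal to $\p H$. Put $\Sigma(E)\coloneqq\cS(E)\setminus\cR(E)$. A \emph{component} of $E$ is a connected component of $\cR(E)$.

We use the following known facts. They are due to Schoen--Simon--Almgren \cite{SSA} in the interior, and to De Philippis--Maggi \cite[Lemma 2.8, Theorems 2.9 and 3.1]{DPM15}, \cite{DPM17} at the boundary. See also \cite[Section 5]{WWXZb}.

\begin{itemize}
\item[(M1)] If $E$ is a minimizer in $B_R$, $X\in\cS(E)$ and $B_{2r}(X)\subset B_R$, then
\[
c(n,F)r^n\le\cH^n(\cS(E)\cap B_r(X))\le C(n,F)r^n.
\]
\item[(M2)] For such $E$ we have $\cH^{n-2}(\Sigma(E)\cap B_R)=0$.
\item[(M3)] Let $E_j$ be minimizers in $B_{R_j}$, where $R_j\to\infty$, and let every $\cS(E_j)$ meet a fixed ball. Then a subsequence converges in $L^1_{loc}$ to an entire minimizer $E$, and $\cS(E_j)\to\cS(E)$ locally in the Hausdorff sense. Near each point of $\cR(E)$ the convergence is smooth and one-sheeted, and the outer normals converge. In particular, limits of singular points are singular.
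\end{itemize}

A \emph{blow-down} of an entire minimizer $E$ is a limit $G$ of $r_j^{-1}E$ with $r_j\to\infty$. By (M3), $G$ is an entire minimizer with $0\in\cS(G)$. In particular, the boundary of a flat entire minimizer is never parallel to $\p H$. If $0\in\cR(G)$, then (M3) applied at the points $X/r_j$ shows that the normal of $E$ at any $X\in\cR(E)$ equals that of $G$ at $0$. Hence
\begin{equation}\label{eq:blow-down}
E\text{ is not flat}\quad\Longrightarrow\quad 0\in\Sigma(G)\text{ for every blow-down }G\text{ of }E.
\end{equation}

Minimality extends to integer-valued competitors. If $E$ is a minimizer in $B_R$, $r<R$, and $g\in BV(H;\mathbb Z)$ vanishes outside a compact subset of $B_r$, then the coarea formula gives
\begin{equation}\label{eq:integer}
P_F(E;B_r)\le P_F(\{\chi_E+g\ge1\};B_r)\le\int_{H\cap B_r}F\big(-\bar D(\chi_E+g)\big).
\end{equation}

The next lemma is the global form of \cite[Theorem 3.1]{SSA} and \cite[Lemma 5.2]{WWXZb}.

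\begin{lemma}\label{lem:component}
An entire minimizer $E$ has finitely many components. For each component $N$ there is an entire minimizer $E_N$ with $\cS(E_N)=\overline N$, whose outer normal on $N$ is that of $E$.
\end{lemma}

\begin{proof}
By (M1) and (M2), the current $\llbracket N\rrbracket$ has no boundary in $H$. Since $H$ is convex, $\nu\,\cH^n\llcorner N=-\bar Dg$ in $H$ for an integer-valued function $g$. The two traces of $g$ are constant on the connected set $N\cap H$, and we may take them to be $1$ and $0$. For integers $l\ne1$ the set $\{g\ge l\}$ then has no perimeter in $H$. So $g$ is the characteristic function of a set $E_N$.

Let $E'\triangle E_N\subset\subset B_r$. By \eqref{eq:integer}, applied to $\chi_{E'}-\chi_{E_N}$, and the subadditivity of $F$,
\[
P_F(E;B_r)\le P_F(E';B_r)+P_F(E;B_r\setminus N).
\]
Thus $P_F(E_N;B_r)\le P_F(E';B_r)$. Applying (M1) in large balls to $E$ and to each $E_N$ bounds the number of components.
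\end{proof}

We call a component $N$ \emph{flat} if $E_N$ is flat.

\begin{lemma}\label{lem:all-flat}
If every component of an entire minimizer $E$ is flat, then $E$ is flat.
\end{lemma}

\begin{proof}
Let $G$ be a blow-down of $E$. Then $\cS(G)$ is the intersection of $\overline H$ with finitely many hyperplanes through $0$, none of which is $\p H$. Two distinct ones would meet in an $(n-1)$-dimensional subset of $\Sigma(G)$, contrary to (M2). So $0\in\cR(G)$, and \eqref{eq:blow-down} applies.
\end{proof}

For $3\le k\le n$ we consider the following condition on $F$ and $\Om$.
\begin{itemize}
\item[(B$_k$)] For every $k$-dimensional subspace $L\subset\R^{n+1}$ such that $L^\perp$ consists of admissible vectors, all entire $F|_L$-minimizers in $H\cap L$ are flat.
\end{itemize}
By (M2), minimizers in a three-dimensional space or half-space have no singular points. So \eqref{eq:blow-down} shows that \emph{{\rm(B$_3$)} always holds}.

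\subsection{Jacobi functions}

On $\cR(E)$ let $h$ be the second fundamental form and $\mu$ the outer co-normal along $\p H$. Put $A_F\coloneqq\bar D^2F(\nu)$ and $h_F\coloneqq A_F\circ h$, and define the uniformly elliptic operator
\[
\cL V\coloneqq\Div_{\cR(E)}\big(F(\nu)^2A_F\nabla V\big).
\]
A \emph{Jacobi function} is a smooth solution of
\begin{equation}\label{eq:Jacobi}
\cL V+F(\nu)\tr(h_F^2)V=0,\qquad\langle A_F\nabla V,\mu\rangle=0\ \text{ along }\p H.
\end{equation}
Note that $\tr(h_F^2)=|A_F^{1/2}hA_F^{1/2}|^2\ge c(F)|h|^2$. For every admissible $v$,
\[
V_v\coloneqq\frac{\langle\nu,v\rangle}{F(\nu)}
\]
is a Jacobi function. This is proved in \cite[Section 2.3]{WWXZb} for $v=e_{n+1}$, and the general case follows by rotating the coordinates.

The boundary condition in \eqref{eq:Jacobi} is oblique. Hence the strong maximum principle, Hopf's lemma, the Harnack inequality and the Schauder estimates are available on compact subsets of a component, up to $\p H$; see \cite{GT,Lieberman}.

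\section{A half-space theorem with free boundary}\label{sec:half-space}

For $H=\R^{n+1}$ the two results of this section are due to Yang \cite{YangHalf,YangGap}. The proof below covers both cases. Minimizing the slope of an enclosing wedge is an idea of Hardt, which is also used in \cite{DPM15}.

\begin{theorem}\label{thm:half-space}
Let $E$ be an entire minimizer. If $\cS(E)$ lies in a closed half-space whose boundary is not parallel to $\p H$, then $E$ is flat.
\end{theorem}

\begin{proof}
For an entire minimizer $G$ put
\[
\Theta(G)\coloneqq\sup_{r>0}r^{-n}\cH^n(\cS(G)\cap B_r).
\]
This is finite by (M1), invariant under dilations, and lower semicontinuous under $L^1_{loc}$-convergence.

\smallskip
\noindent{\bf Step 1. We choose an extremal counterexample.}

Suppose the theorem is false. Let $\Theta_*$ be the infimum of $\Theta$ over all counterexamples for $F$ and for $F^-$, and take a counterexample $E$ with $\Theta(E)<\Theta_*+\omega_n/2$. The part of $H$ outside the given half-space is connected and misses $\cS(E)$. After passing to the complement if necessary, renaming the integrand, and applying a rotation that preserves $H$, we may thus assume that
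\[
E\subset\{x_{n+1}\le a_0x_1+b\}.
\]
If $\Om=\R^n$, we arrange that $a_0=0$ and put $t_0\coloneqq0$. If $\Om=\R^n_+$, we let $t_0$ be the zero of $t\mapsto\langle Df(te_1),e_1\rangle$. This function increases strictly from $-F(e_1)$ to $F(-e_1)$, so $t_0$ is well defined.

Let $\cK$ be the family of entire minimizers $G$ with $0\in\Sigma(G)$ and $\Theta(G)\le\Theta(E)$. It is compact and invariant under dilations. By \eqref{eq:blow-down} it contains the blow-downs of $E$, and these lie in $\{x_{n+1}\le\max\{a_0,t_0\}x_1\}$. Hence there is a least $a\ge t_0$ for which some $G\in\cK$ satisfies
\[
G\subset\{x_{n+1}\le ax_1\}.
\]
Fix such a $G$, and put $P\coloneqq\overline H\cap\{x_{n+1}=ax_1\}$.

We claim that $P\not\subset\cS(G)$. Since $G$ is not flat, it has a non-flat component $N$ by Lemma \ref{lem:all-flat}, and $G_N$ is again a counterexample. If $P\subset\cS(G)$, then $P\cap\cR(G)$ is open and closed in $\cR(G)$, so it is disjoint from $N$. Therefore
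\[
\Theta(G_N)\le\Theta(G)-\omega_n/2<\Theta_*,
\]
which is impossible. This proves the claim. Consequently the open set
\[
O\coloneqq\{y\in\Om:(y,ay_1)\notin\cS(G)\}
\]
is not empty.

\smallskip
\noindent{\bf Step 2. We construct a barrier.}

Put $\mathbb A\coloneqq D^2f(ae_1)$ and $q(x)\coloneqq\langle\mathbb A^{-1}x,x\rangle$. Let $y\in O$ and $\rho>0$. Assume that $a=t_0$, or that the ellipsoid $\{q(x-y)<\rho\}$ is contained in $\Om$. We show that there are $\kappa,\tau>0$ with
\begin{equation}\label{eq:barrier}
G\subset\{x_{n+1}\le\psi(x)\},\qquad\psi\coloneqq ax_1-\tau\varphi,\qquad\varphi(x)\coloneqq e^{-\kappa q(x-y)}-e^{-\kappa\rho}.
\end{equation}

The set $G$ is null above $P$, and $\chi_G$ is constant near $(y,ay_1)$. So there are $\rho_0\in(0,\rho)$ and $\tau_0>0$ such that $G\subset\{x_{n+1}\le ax_1-\tau_0\}$ over $\{q(x-y)\le\rho_0\}$. For $\tau\le\tau_0$, the inclusion \eqref{eq:barrier} can therefore fail only over the annulus $U\coloneqq\{\rho_0\le q(x-y)\le\rho\}$. We compute
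\[
\mathbb AD\varphi=-2\kappa e^{-\kappa q(x-y)}(x-y),\qquad
\tr(\mathbb AD^2\varphi)=\big(4\kappa^2q(x-y)-2n\kappa\big)e^{-\kappa q(x-y)}.
\]
Fix $\kappa>n/(2\rho_0)$. For small $\tau$ we get
\begin{equation}\label{eq:super}
\Div(Df(D\psi))=-\tau\tr(\mathbb AD^2\varphi)+O(\tau^2)<0\quad\text{on }U.
\end{equation}
If $a=t_0$, then since $y_1>0$ we also have
\begin{equation}\label{eq:super-bdry}
\langle Df(D\psi),e_1\rangle=-2\kappa\tau y_1e^{-\kappa q(x-y)}+O(\tau^2)<0\quad\text{on }U\cap\p\Om.
\end{equation}

For $s>0$ put $G_s\coloneqq G\cap\{x_{n+1}>\psi+s\}$. This set is bounded and lies over $U\cap\{\tau\varphi\ge s\}$. If the ellipsoid is contained in $\Om$, then $G_s$ stays away from $\p H$.

Consider the vector field $Z\coloneqq\bar DF(-D\psi,1)$, whose horizontal part is $-Df(D\psi)$. It satisfies $\langle Z,\xi\rangle\le F(\xi)$ for all $\xi$, with equality for the upward normal of the graph of $\psi+s$. Its flux out of $G_s$ through $\p H$ is zero or, by \eqref{eq:super-bdry}, negative. For a large ball $B$ and almost every $s$, the divergence theorem and the minimality of $G$ give
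\[
\int_{G_s}\Div Z\le P_F(G;B)-P_F(G\setminus G_s;B)\le0.
\]
Since $\Div Z>0$ on $G_s$ by \eqref{eq:super}, the set $G_s$ is null. This proves \eqref{eq:barrier}.

\smallskip
\noindent{\bf Step 3. We reach a contradiction.}

\noindent{\em Case 1. $a=t_0$.} Take $y\in O$ and $\rho>q(y)$. Then $\psi(0)<0$, and \eqref{eq:barrier} contradicts $0\in\cS(G)$.

\noindent{\em Case 2. $a>t_0$.} Here $\Om=\R^n_+$. By Step 2, $O$ contains every ellipsoid $\{q(x-y)<\rho\}\subset\Om$ with center $y\in O$. So $O$ is closed in $\Om$, and $O=\Om$.

We may thus take $y=\mathbb Ae_1$ and $\rho=\langle\mathbb Ae_1,e_1\rangle$. Then $q(x-y)-\rho=q(x)-2x_1$, so the ellipsoid lies in $\Om$, and
\[
\varphi=e^{-\kappa\rho}\big(e^{\kappa(2x_1-q(x))}-1\big)\ge\kappa e^{-\kappa\rho}\big(2x_1-q(x)\big).
\]
By \eqref{eq:barrier}, $G\subset\{x_{n+1}\le(a-2c)x_1+cq(x)\}$ for some $c>0$. A limit of $r_j^{-1}G$ with $r_j\to0$ belongs to $\cK$ and lies in $\{x_{n+1}\le\max\{a-2c,t_0\}x_1\}$. This contradicts the choice of $a$.
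\end{proof}

\begin{corollary}\label{cor:one-flat}
If one component of an entire minimizer $E$ is flat, then $E$ is flat.
\end{corollary}

\begin{proof}
Let $N$ be a flat component. Then $\overline N$ is the intersection of $\overline H$ with a hyperplane not parallel to $\p H$. Any other component is connected and disjoint from $\overline N$, so it lies on one side of this hyperplane. It is flat by Lemma \ref{lem:component} and Theorem \ref{thm:half-space}. Now apply Lemma \ref{lem:all-flat}.
\end{proof}

\section{Decay of Jacobi functions and dimension reduction}\label{sec:Jacobi}

From now on $n\ge3$.

\subsection{Small values of Jacobi functions}

\begin{lemma}\label{lem:mean-value}
There is $\sigma=\sigma(n,F)>0$ with the following property. Let $E$ be a minimizer in $B_8$. Let $w\ge0$ be smooth on $\cR(E)\cap B_2$, with $\cL w\le0$, and with $\langle A_F\nabla w,\mu\rangle=0$ along $\p H$. If $\inf_{\cR(E)\cap B_1}w<\eta$, then
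\[
\cH^n\big(\{w<2\eta\}\cap B_2\big)\ge\sigma.
\]
\end{lemma}

\begin{proof}
We first derive a Sobolev inequality from minimality, as in \cite{BG,YangGap}. Let $\zeta\ge0$ be smooth with compact support in $\cR(E)\cap B_2$; it need not vanish on $\p H$. For almost every $t>0$, the set $U\coloneqq\{\zeta>t\}$ defines an integral current $T$. Let $T'$ be the push-forward of $T$ under reflection across $\p H$, with $T'=0$ if $H=\R^{n+1}$. The parts of $\p T$ and $\p T'$ in $\p H$ agree. By the isoperimetric inequality \cite[4.2.10]{Federer}, there is an integral current $Q$ supported in $\overline B_2$ with
\[
\p Q=\p(T-T'),\qquad\mathbf M(Q)\le C(n)\,\cH^{n-1}(\{\zeta=t\})^{\frac n{n-1}}.
\]
The cycle $Q-T+T'$ is the boundary of an integer-valued $BV$ function $g$ supported in $\overline B_2$. Inside $H$, adding $g$ to $\chi_E$ replaces $T$ by $Q$. So \eqref{eq:integer} gives $\cH^n(U)\le C(F)\mathbf M(Q)$. The coarea formula now yields $\|\zeta\|_{L^{n/(n-1)}}\le C\|\nabla\zeta\|_{L^1}$, and hence
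\begin{equation}\label{eq:Sobolev}
\|\zeta\|_{L^{2n/(n-2)}}\le C(n,F)\|\nabla\zeta\|_{L^2}.
\end{equation}

By (M1) and (M2) there are Lipschitz cutoff functions $\chi_l$ that vanish near $\Sigma(E)\cap\overline B_2$, tend to $1$ on $\cR(E)$, and satisfy $\int|\nabla\chi_l|^2\rd\cH^n\to0$. The function $z\coloneqq(2\eta-w)_+$ is a bounded weak subsolution of $\cL$ with the natural boundary condition. Let $\phi\in C^1_c(B_2)$ and $p\ge2$. Testing with $\phi^2\chi_l^2z^{p-1}$, applying \eqref{eq:Sobolev} to $|\phi|\chi_lz^{p/2}$, and letting $l\to\infty$, we obtain
\[
\|\phi z^{p/2}\|^2_{L^{2n/(n-2)}}\le C(n,F)\,p^2\int|\nabla\phi|^2z^p\rd\cH^n.
\]
Moser's iteration gives $\sup_{B_1}z^2\le C\int_{B_2}z^2\rd\cH^n$. The left side exceeds $\eta^2$, and the right side is at most $4C\eta^2\cH^n(\{w<2\eta\}\cap B_2)$.
\end{proof}

\begin{lemma}\label{lem:persist}
Let $E_j\to E$ as in {\rm(M3)}, and let $V_j\ge0$ be Jacobi functions on $\cR(E_j)\cap B_{R_j}$. Suppose that $m_j\ge0$ and $\eta_j>0$ satisfy
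\[
V_j\ge m_j\ \text{ on }\cR(E_j)\cap B_2,\qquad\inf_{\cR(E_j)\cap B_1}V_j<m_j+\eta_j.
\]
Then, along a subsequence, there are a component $N$ of $E$ and points $Y_j\in\cR(E_j)$ with $Y_j\to Y\in N$ and $V_j(Y_j)<m_j+2\eta_j$. Moreover, $V_j/(m_j+\eta_j)$ converges smoothly on compact subsets of $N$ to a Jacobi function.
\end{lemma}

\begin{proof}
By (M1) and (M2) we can cover $\Sigma(E)\cap\overline B_2$ by finitely many open balls whose union meets each $\cS(E_j)$, for $j$ large, in measure less than $\sigma$. Since $\cL(V_j-m_j)\le0$, Lemma \ref{lem:mean-value} provides $Y_j\in\cR(E_j)\cap B_2$ outside these balls with $V_j(Y_j)<m_j+2\eta_j$. A subsequence converges to a point $Y\in\cR(E)$. Let $N$ be the component containing $Y$.

On compact subsets of $N$ the coefficients in \eqref{eq:Jacobi} converge smoothly, by (M3). As $N$ is connected, the Harnack inequality bounds $V_j/(m_j+\eta_j)$ on each such subset. The Schauder estimates give the convergence.
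\end{proof}

\begin{proposition}\label{prop:decay}
There is $\alpha=\alpha(n,F)>0$ such that every non-negative Jacobi function $V$ on the regular set of a non-flat entire minimizer $E$ satisfies
\[
m(R)\coloneqq\inf_{\cR(E)\cap B_R}V=O(R^{-\alpha})\quad\text{as }R\to\infty.
\]
\end{proposition}

\begin{proof}
It suffices to find $\Lambda=\Lambda(n,F)>1$ such that, for each pair $(E,V)$, we have $m(\Lambda R)\le m(R)/2$ for all large $R$. Then $\alpha=\log2/\log\Lambda$ works.

Suppose there is no such $\Lambda$. For each $j\ge2$ there is then a pair $(E,V)$ with $m(j^jR)>m(R)/2$ for arbitrarily large $R$. At least one of the radii $r=j^iR$, $0\le i<j$, satisfies
\[
m(jr)>2^{-1/j}m(r).
\]
Put $E_j\coloneqq r^{-1}E$ and $V_j(X)\coloneqq V(rX)/m(jr)$. Taking $r$ large, we may assume that $|(E_j\triangle G_j)\cap B_j|<1/j$ for some blow-down $G_j$ of $E$. Along a subsequence, $E_j$ and $G_j$ converge to the same entire minimizer $G$. By \eqref{eq:blow-down} and (M3), $0\in\Sigma(G)$.

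We have $V_j\ge1$ in $B_j$ and $\inf_{B_1}V_j<2^{1/j}$. Apply Lemma \ref{lem:persist} with $m_j=1$ and $\eta_j=2^{1/j}-1$. We obtain a component $N$ of $G$ and a Jacobi function $V_\infty\ge1$ on $N$ with $V_\infty(Y)=1$. Since $\cL V_\infty\le0$, the strong maximum principle and Hopf's lemma give $V_\infty\equiv1$. Then $h\equiv0$ on $N$ by \eqref{eq:Jacobi}. So $G$ is flat by Corollary \ref{cor:one-flat}, which contradicts $0\in\Sigma(G)$.
\end{proof}

\subsection{Dimension reduction}

\begin{theorem}\label{thm:monotone}
Assume {\rm(B$_k$)}. Let $E$ be an entire minimizer such that $\langle\nu,v_i\rangle\ge0$ on $\cR(E)$ for $n+1-k$ linearly independent admissible vectors $v_i\in\R^{n+1}$. Then $E$ is flat. In particular, $n-2$ such vectors suffice for every $F$.
\end{theorem}

\begin{proof}
Suppose that $E$ is not flat. By Proposition \ref{prop:decay}, the infimum of $V_{v_1}$ over $\cR(E)\cap B_R$ tends to $0$ as $R\to\infty$. Let $E_j=r_j^{-1}E$ converge to a blow-down $G$. Lemma \ref{lem:persist} applies to the functions $V_{v_1}$ on $\cR(E_j)$, with $m_j=0$ and suitable $\eta_j\to0$. It gives a component $N$ of $G$ on which $\langle\nu,v_1\rangle\equiv0$. Since $G$ is not flat, neither is $G_N$, by Corollary \ref{cor:one-flat}.

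Conditions of the form $\langle\nu,v\rangle\ge0$ or $\langle\nu,v\rangle\equiv0$ pass to blow-downs and to components. So we can repeat the argument for $G_N$ and $v_2$, and so on. We arrive at a non-flat entire minimizer $E_*$ whose normal is orthogonal to all the $v_i$. Let $L$ be the orthogonal complement of their span. Then $\dim L=k$, and $E_*=E'\times L^\perp$ for some $E'\subset H\cap L$.

The set $E'$ is an entire $F|_L$-minimizer. Indeed, if it had a better competitor, we could use that competitor over a ball of radius $T$ in $L^\perp$. This would gain $cT^{n+1-k}$ at a cost $O(T^{n-k})$, contradicting the minimality of $E_*$ for large $T$. By (B$_k$), $E'$ is flat, and hence so is $E_*$. This is a contradiction.
\end{proof}

\section{Proof of the gradient estimate and the Bernstein theorem}\label{sec:proof}

We assume (B$_k$) and prove Theorem \ref{thm:gradient} and the first part of Theorem \ref{thm:Bernstein} with $n-k$ vectors in place of $n-3$. The stated results are the case $k=3$. On a graph, oriented upwards,
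\begin{equation}\label{eq:graph}
V_{e_{n+1}}=\frac1{f(Du)},\qquad\frac{c(F)}W\le V_{e_{n+1}}\le\frac{C(F)}W,\qquad\langle\nu,-v\rangle=\frac{D_vu}W\quad\text{for }v\in\R^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
By scaling we may take $R=1$. Suppose that for every $j\ge2$ the estimate fails with $K=j$, for a solution $u_j$ and vectors $v_{i,j}$. Let $M_j$ be the graph of $u_j$, let $E_j$ be its subgraph, and put $A_j\coloneqq\sup_{M_j\cap B_1}W$. Then
\begin{equation}\label{eq:contra}
\inf_{M_j\cap B_1}W<\frac{A_j}j,\qquad D_{v_{i,j}}u_j\ge-\frac{W+A_j}j\quad\text{on }M_j\cap B_j.
\end{equation}
Along a subsequence, $E_j$ converges to an entire minimizer $E$, and $v_{i,j}\to v_i$. The vectors $v_1,\dots,v_{n-k}$ are admissible and linearly independent.

\smallskip
\noindent{\bf Step 1. We find a component of $E$ that is monotone in $n+1-k$ directions.}

By \eqref{eq:graph}, Lemma \ref{lem:persist} applies to the functions $V_{e_{n+1}}$ on $M_j$, with $m_j=0$ and $\eta_j=2C(F)/A_j$. Let $N$ be the resulting component. For $X\in N$ choose $X_j\in M_j$ with $X_j\to X$. The lemma and \eqref{eq:graph} show that $A_j/W(X_j)$ is bounded. Hence, by \eqref{eq:contra},
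\[
\langle\nu(X),-v_i\rangle=\lim_{j\to\infty}\frac{D_{v_{i,j}}u_j}{W}(X_j)\ge-\lim_{j\to\infty}\frac1j\Big(1+\frac{A_j}{W(X_j)}\Big)=0.
\]
We also have $\langle\nu(X),e_{n+1}\rangle\ge0$.

\smallskip
\noindent{\bf Step 2. We show that $E$ is flat and conclude.}

Theorem \ref{thm:monotone}, applied with the vectors $-v_1,\dots,-v_{n-k},e_{n+1}$, shows that $E_N$ is flat. By Corollary \ref{cor:one-flat}, $E$ is flat. So by (M3) the graphs $M_j$ converge smoothly in $B_3$, with one sheet, to the intersection of $\overline H$ with a hyperplane. The Harnack inequality for $V_{e_{n+1}}$ now gives
\[
A_j\le C\inf_{M_j\cap B_1}W
\]
for all large $j$, with $C$ independent of $j$. This contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bernstein}]
Let $\alpha$ be the exponent of Proposition \ref{prop:decay}.

\smallskip
\noindent{\bf Step 1. We prove flatness.}

Suppose that $u$ is not affine. Its subgraph is then a non-flat entire minimizer. By Proposition \ref{prop:decay} and \eqref{eq:graph}, there is $c>0$ with $\sup_{M\cap B_R}W\ge cR^\alpha$ for all large $R$. After normalizing the $v_i$, Theorem \ref{thm:gradient} gives
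\[
cR^\alpha\le K\Big(\sqrt{1+|Du(0)|^2}+\max_i\sup_{M\cap B_{KR}}(D_{v_i}u)_-\Big)
\]
for all large $R$. This contradicts \eqref{eq:growth}. A derivative bounded from above is covered by replacing $v_i$ with $-v_i$.

\smallskip
\noindent{\bf Step 2. We show that $n-3$ is optimal.}

Mooney--Yang \cite{MY} constructed a smooth uniformly elliptic integrand $F_0$ on $\R^5$ and a non-affine solution $u_0$ on $\R^4$. By its symmetry, $u_0$ also satisfies the free boundary condition on $\p\R^4_+$, as noted in \cite{WWXZa,WWXZb}. For $n>4$ put $u(x)\coloneqq u_0(x_1,\dots,x_4)$. Write the points of $\R^{n+1}$ as $(\xi,\zeta)$, where $\xi=(x_1,\dots,x_4,x_{n+1})$. Then $u$ solves \eqref{eq:AMSE} for any integrand with $F(\xi,0)=F_0(\xi)$, and $D_5u=\dots=D_nu=0$.

It remains to find such an $F$. Put $c_0\coloneqq\frac12\min_{|\xi|=1}F_0(\xi)$ and
\[
F_1\coloneqq\big(F_0(\xi)^2+|\zeta|^2\big)^{1/2},\qquad F_2\coloneqq\big(c_0^2|\xi|^2+4|\zeta|^2\big)^{1/2}.
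\]
Let $\gamma$ be a smooth convex function with $\gamma(s)=\max\{s,1\}$ outside $(\frac23,\frac32)$. The function $\Gamma(s,t)\coloneqq t\gamma(s/t)$ is convex and one-homogeneous on $(0,\infty)^2$. Its partial derivatives are non-negative and do not vanish simultaneously. Set $F\coloneqq\Gamma(F_1,F_2)$.

Away from the origin, $F=F_1$ near $\{\zeta=0\}$ and $F=F_2$ near $\{\xi=0\}$. So $F$ is smooth there and extends $F_0$. Where $\xi\ne0$, both $F_1$ and $F_2$ are smooth and elliptic, and
\[
\bar D^2F\ge\Gamma_s\bar D^2F_1+\Gamma_t\bar D^2F_2.
\]
Hence $F$ is uniformly elliptic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isotropic}]
(1) Perimeter minimizers in $\R^7$ are smooth \cite{Simons}. So by \eqref{eq:blow-down}, (B$_7$) holds for $F(\xi)=|\xi|$ and $\Om=\R^n$. The estimate \eqref{eq:gradient} with $n-7$ vectors gives $\sup_{M\cap B_R}W=o(R)$, that is, $|Du|=o(|x|+|u|)$. By the theorem of Ecker--Huisken \cite{EH}, $u$ is affine.

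(2) Capillary minimal graphs are the solutions of \eqref{eq:AMSE} on $\R^n_+$ for $F_\theta(\xi)=|\xi|-\cos\theta\,\langle\xi,e_1\rangle$. The restriction of $F_\theta$ to a subspace containing $e_1$ has the same form. Wang--Zhang \cite{WZ} proved that, for every $\theta$, the boundary singular set of a capillary minimizer in an $(m+1)$-dimensional half-space has dimension at most $m-5$. In particular, minimizers in $\R^5_+$ are smooth, and (B$_5$) follows from \eqref{eq:blow-down}. Now apply Step 1 of the preceding proof with $k=5$.
\end{proof}

\end{document}
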